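\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,fullpage,enumerate}

\title{Gerbes and T-Duality for Quantum Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative geometry, T-duality, gerbes, quantum groups, quantum lens spaces}
\subjclass[2020]{46L85; 46L67; 19L50; 58B34}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
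\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dual}{\mathfrak{D}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{abstract}
To every gerbe on a compact semisimple Lie group, or on a quotient by a Poisson--Lie subgroup, we attach a twisted version of the $C^*$-algebra of the $q$-deformed space. These algebras form a continuous field whose fibre at $q=1$ is the continuous-trace algebra of the gerbe. We prove that such a field exists and is unique for each Dixmier--Douady class, and that it has the classical twisted K-theory. We then show that topological T-duality holds over all quantum flag manifolds, as an isomorphism of crossed products. Examples include quantum lens spaces with flux and Langlands dual quantum groups.
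\end{abstract}

\maketitle
\tableofcontents
\parskip 1ex

\section{Introduction}

Our subject is the twisted topology of quantum groups and their homogeneous spaces. We show that each gerbe on the classical space survives $q$-deformation in exactly one way, and that T-duality survives along with it.

A Gysin sequence for quantum lens spaces was constructed by Arici, Brain and Landi \cite{ABL}, and was extended to general noncommutative circle bundles in \cite{AKL}. One of the applications envisaged in \cite{ABL} is a theory of T-duality for quantum spaces. Classically this duality exchanges the Chern class of a torus bundle with its `flux', the class of a gerbe on the total space \cite{BEM,BRS}. It is implemented by crossed products of continuous-trace algebras \cite{RR,MR05}. The noncommutative versions in \cite{MR05,ES} allow the fibres to be noncommutative, while the base remains an ordinary space.

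To go beyond this one must first say what a flux on a quantum space is. Formal deformations of gerbes were studied in \cite{ABJS,Se,BGNT}. Closest to our problem is the proposal of Mickelsson \cite{Mi} to obtain gerbes on quantum groups by deforming transition functions. We know of no earlier construction of the corresponding $C^*$-algebras for general quantum groups. The obstacle is that there are no charts to glue: in the spectrum of a quantum flag manifold, the only neighbourhood of the classical point is the whole space.

We now describe our results. Let $G$ be a simply connected compact semisimple Lie group, $X$ one of its flag manifolds, and $M\to X$ a principal bundle whose group is a torus $T$. For instance, $M$ may be $G$, any quotient of $G$ by a closed Poisson--Lie subgroup, or one of the lens spaces of \cite{ABL}. By the work of Neshveyev and Tuset \cite{NT}, the algebras $C(M_q)$ form a continuous field $\B_M$. It is built from finitely many `strata' $J_w\otimes C(T)$, where $J_w$ is the field which quantizes a Schubert cell of $X$.

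A \emph{twisted form} of $\B_M$ is an algebra with the same spectrum and the same strata as $\B_M\otimes\K$, whose fibre at $q=1$ has continuous trace. Its \emph{flux} is the Dixmier--Douady class of that fibre. The flux lies in the group $H^3_0(M)\subset H^3(M,\Z)$ of classes vanishing on the tori; for all the spaces just listed this is the whole of $H^3(M,\Z)$.

\begin{thm*}{\bf\ref{DD}.}
The flux is a bijection from the set of isomorphism classes of twisted forms of $\B_M$ onto $H^3_0(M)$.
\end{thm*}

Each class $H$ thus determines $C^*$-algebras $\CT(M_q,H)$ for $0<q\le1$. They contain $C(M_q)$ among their multipliers, each of them remembers $H$, and
\beq\tag{\ref{twK}}
K_*(\CT(M_q,H))\simeq K^*(M,H)\,.
\eeq
With these algebras T-duality takes the same form as in the classical case.

\begin{thm*}{\bf\ref{TD}.}
Let $(M,H)$ and $(M^\#,H^\#)$ be T-dual torus bundles of rank $n$ over $X$. For every $0<q\le1$ there is an action of $\R^n$, extending the torus action on $C(M_q)$, such that
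$$
\CT(M_q,H)\rtimes\R^n\simeq\CT(M^\#_q,H^\#)\,.
$$
\end{thm*}

In particular, the three-dimensional quantum lens space of index $r$ and flux $k$ is dual to the one of index $k$ and flux $r$. Likewise, the T-duality between Langlands dual groups \cite{DvE,BN} holds for their $q$-deformations. Along the way we quantize \emph{every} locally trivial bundle of separable $C^*$-algebras over $X$, functorially in the fibre (Thm.~\ref{functor}).

All of this rests on Thm.~\ref{lift}, which says that the attaching map of a cell lifts from $q=1$ to all $q$, uniquely up to a unitary. Its proof uses the methods of extension theory \cite{BDF,PPV}: absorption \cite{Bl,DE}, Paschke duality \cite{Th} and parametrized KK-theory \cite{Ka,Ba,Da}. The point which needs care is that absorption fails at $q=1$, so that the classical fibre has to be kept fixed throughout.

\subsubsection*{Notation}
We write $\K$ for the compact operators on $\ell^2$. The multiplier algebra, corona algebra and spectrum of $B$ are $\M(B)$, $\Q(B)$ and $\widehat B$. An isomorphism is \emph{over} a common spectrum if it induces the identity on it. We fix $I=[q_0,1]$ with $0<q_0<1$. A subscript $q$, in particular a subscript $1$, denotes the fibre of a $C(I)$-algebra, Hilbert module or operator. Kasparov's groups for $C(Y)$-algebras are denoted $KK_Y$. Principal bundles are locally trivial.

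\section{Classical T-duality}

We follow \cite{RR,MR05}. Let $X$ be a compact connected manifold and $M\to X$ a principal bundle for the torus $T=V/\Lambda$, where $V\simeq\R^n$. The dual torus is $T^\#=V^*/\Lambda^\perp$. Let $H^3_0(M)$ be the kernel of the restriction map $H^3(M,\Z)\to H^3(T,\Z)$. For $H\in H_0^3(M)$ let $\CT(M,H)$ be the stable continuous-trace algebra with spectrum $M$ and Dixmier--Douady class $H$.

\begin{defi}\label{cl-dual}
The pair $(M,H)$ is \emph{T-dual} to a pair $(M^\#,H^\#)$ with group $T^\#$ if there is an action $\alpha$ of $V$ on $\CT(M,H)$ with the following properties.
\begin{enumerate}[(a)]
\item Locally over $X$, the algebra is isomorphic to $C_0(U\times T)\otimes\K$ over $M|_U\simeq U\times T$, and $\alpha$ is exterior equivalent to the translation action.
\item The crossed product is $C(X)$-linearly isomorphic to $\CT(M^\#,H^\#)$, with the dual action covering the action of $T^\#$ on $M^\#$.
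\end{enumerate}
\end{defi}

By \cite{Sc} this agrees with the topological definition of \cite{BRS}. We shall need it in terms of structure groups.

\begin{prop}\label{structure}
Let $H\in H^3_0(M)$ and $F=C(T)\otimes\K$.
\begin{enumerate}[(i)]
\item There are a metrizable group $\Omega_0$ acting on $F$ and a principal $\Omega_0$-bundle $P_0\to X$ with $\Gamma(P_0\times_{\Omega_0}F)=\CT(M,H)$. The group acts on $\widehat F=T$ by translations, the resulting homomorphism $\Omega_0\to T$ has local sections, and $P_0\times_{\Omega_0}T=M$.
\item Let $(M,H)$ be T-dual to $(M^\#,H^\#)$. Then one can arrange that $\Omega_0$ commutes with an action of $V$ on $F$ covering the translations, that $F^\#:=F\rtimes V\simeq C(T^\#)\otimes\K$, and that (i) also holds for $(F^\#,M^\#,H^\#)$ with the same $P_0$. Moreover $\Omega_0\to T\times T^\#$ has local sections.
\end{enumerate}
\end{prop}

\proof
(i) Let $\Omega_0$ be the group of automorphisms of $F$ covering a translation, with the point-norm topology. Over a contractible open subset of $X$ the class $H$ vanishes. The resulting trivializations have transition functions with values in $\Omega_0$.

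(ii) Tensor $\alpha$ with the conjugation action of the regular representation on $\K(L^2V)$. This does not change the two stable algebras. An $\alpha$-cocycle $(u_x)$ now becomes the coboundary of the unitary multiplier $y\mapsto u_y$. Hence the new action is locally \emph{conjugate} to the one on $C_0(U)\otimes F$, where $F=C(T)\otimes\K\otimes\K(L^2V)$ carries the action $\beta$ by translation on the first factor and conjugation on the last. Let $\Omega_0$ be the group of automorphisms of $F$ commuting with $\beta$.

Green's imprimitivity theorem gives $F^\#\simeq C(T^\#)\otimes\K$, with the dual action covering the translations. As $\Omega_0$ commutes with $\beta$ and with the dual action, it acts by translations on both $T$ and $T^\#$. The automorphism $\beta_x\in\Omega_0$ translates $T$ by $x$ and is inner on $F^\#$. Conjugation by a character $\chi\in V^*$, acting on $L^2V$ by multiplication, also lies in $\Omega_0$. It is inner on $F$, and on $F^\#$ it is the dual automorphism of $\chi^{\pm1}$ composed with an inner one. These two families provide the local sections.
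\endproof

\section{Quantum homogeneous spaces}

We recall what is needed about the untwisted algebras, and then define their twisted forms.

\subsection{Functions on quantum homogeneous spaces}
Let $G$ be a simply connected compact semisimple Lie group. From now on $X=G/K$, where $K$ is the Levi subgroup given by a set of simple roots. Put $N=G/[K,K]$ and $T_0=K/[K,K]$, so that $N\to X$ is a principal bundle for the torus $T_0$. Let $W$ be the set of minimal coset representatives which indexes the Schubert cells of $X$. It carries the Bruhat order $<$, with least element $e$, and the length function $\ell$. We also enumerate $W$ by non-decreasing length; `earlier' refers to this enumeration.

The quantum disc $C(\bar\DD_q)$ is generated by a contraction $z$ with $1-z^*z=q^2(1-zz^*)$. It is the Toeplitz algebra for $q<1$ and $C(\bar\DD)$ for $q=1$. Let $C_0(\DD_q)$ be the kernel of its symbol map onto $C(\mathrm S^1)$. For a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, let $J_w$ be the section algebra over $I$ of the continuous field
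$$
q\mapsto C_0(\DD_{q_{i_1}})\otimes\dots\otimes C_0(\DD_{q_{i_\ell}})\,,\qquad q_i=q^{(\alpha_i,\alpha_i)/2}\,.
$$
Thus $J_e=C(I)$. For $w\neq e$, the field $J_w$ is constant with fibre $\K$ over $[q_0,1)$, and its fibre at $1$ is $C_0(\DD^{w})$, where $\DD^w:=\DD^{\ell(w)}$.

The following facts are taken from \cite[Thms.~3.1, 4.1 and \S\S5--6]{NT}, which builds on \cite{So}.
\begin{enumerate}[(Q1)]
\item The algebras $C(N_q)$ are the fibres of a unital separable continuous $C(I)$-algebra $\N$, on which $T_0$ acts by right translations. There are unital $C(I)$-linear homomorphisms $\pi_w:\N\to\M(J_w)$. At $q=1$ they are induced by continuous maps $\gamma_w:\bar\DD^w\to N$, whose restrictions to $\DD^w$ project homeomorphically onto the Schubert cells.
\item The maps $\Pi_w:b\mapsto(s\mapsto\pi_w(s\cdot b))$, $s\in T_0$, are jointly faithful. The map $\Pi_w$ sends the common kernel of the earlier $\Pi_v$ onto $J_w\otimes C(T_0)$.
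\item There are non-empty closed sets $T_{vw}\subset T_0$, for $v<w$, with $T_{uv}T_{vw}\subset T_{uw}$, such that the irreducible representations of the quotient $\pi_w(\N)/J_w$ of $\N$ are exactly
$$
b\mapsto\xi(\pi_v(s\cdot b))\,,\qquad v<w,\quad\xi\in\widehat J_v,\quad s\in T_{vw}\,.
$$
\end{enumerate}

We add one more fact, a parametrized form of the Bott periodicity used in \cite[\S6]{NT}.
\begin{enumerate}
\item[(Q4)] Each $J_w$ is $KK_I$-equivalent to $C(I)$.
\end{enumerate}
Indeed, the product of the indices of the symbols of the generators $z$ is a class in $K_0(J_w)=KK_I(C(I),J_w)$ which is invertible in every fibre. For separable nuclear continuous fields over a finite-dimensional compact metrizable space, fibrewise invertibility implies invertibility \cite[Thm.~1.1]{Da}.

\subsection{Torus bundles}
The group $H^2(X,\Z)$ is the character group of $T_0$. Hence every principal torus bundle over $X$ is of the form $M=N\times_\lambda T$ for a homomorphism $\lambda:T_0\to T$. Its quantization is
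\beq\label{BM}
\B_M:=(\N\otimes C(T))^{T_0}=\{b\in C(T,\N):b(\lambda(s)t)=s\cdot b(t)\}\,,
\eeq
and we write $C(M_q)$ for the fibres. For trivial $T$ we get the quantum flag manifolds $C(X_q)$. The surjective $\lambda$ give all the quantum homogeneous spaces of \cite{NT}. For these $H^3_0(M)=H^3(M,\Z)$, because the differential $\Lambda^3H^1(T)\to H^2(X)\otimes\Lambda^2H^1(T)$ of the Serre spectral sequence is injective.

By (Q2), $\B_M$ has a composition series with subquotients $J_w\otimes C(T)$. Its spectrum
$$
\Sigma_M=\bigsqcup\nolimits_{w\in W}\widehat J_w\times T
$$
consists of the representations $(w,\xi,t):b\mapsto\xi(\pi_w(b(t)))$. We call the sets $\widehat J_w\times T$ the \emph{strata}. The part of $\Sigma_M$ over $q=1$ is $M$. Over $q<1$ each $\widehat J_w$ has one point, which we denote by $q$.

Closures will be computed by the following observation.
\begin{enumerate}
\item[($*$)] Let $\varphi:A\to R$ pull back every irreducible representation of $R$ to an irreducible representation of $A$. Then $\overline{\varphi^*(S)}=\varphi^*(\overline S)$ for all $S\subset\widehat R$.
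\end{enumerate}
To see this, replace $R$ by its quotient with spectrum $\overline S$. The left-hand side is then the spectrum of $\varphi(A)$, and every irreducible representation of this subalgebra is contained in the restriction of one of $R$ \cite[2.10.2]{Di}.

\begin{lem}\label{closure}
Let $w\in W$.
\begin{enumerate}[(i)]
\item For $S\subset[q_0,1)\times T$, the part over $[q_0,1)$ of the closure of $\{w\}\times S$ consists of the points $(w,q,t)$ and $(v,q,\lambda(s)t)$, with $(q,t)\in\overline S$, $v<w$ and $s\in T_{vw}$.
\item The closure of $\Delta_w=\{(t,(w,\xi,t))\}$ in $T\times\Sigma_M$ is the union of $\Delta_w$ and
$$
\Gamma_w=\{(t,(v,\xi,\lambda(s)t)):t\in T,\ v<w,\ \xi\in\widehat J_v,\ s\in T_{vw}\}\,.
$$
\end{enumerate}
\end{lem}

\proof
Apply ($*$) and (Q3) to the map $\B_M\to\pi_w(\N)\otimes C(T)$, and to its $C(T)$-linear extension to $C(T)\otimes\B_M$. In the spectrum of the target, $\widehat J_w\times T$ is dense, and for $q<1$ the point $(q,t)$ is dense in the fibre over $(q,t)\in I\times T$.
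\endproof

\subsection{Twisted forms}

\begin{defi}\label{form}
A \emph{twisted form} of $\B_M$ is a separable $C^*$-algebra $\A$, with a homeomorphism $\widehat\A\simeq\Sigma_M$, such that:
\begin{enumerate}[(a)]
\item the subquotient of $\A$ given by each stratum is isomorphic to $J_w\otimes C(T)\otimes\K$ over that stratum;
\item the quotient $\A_1$ with spectrum $M$ has continuous trace.
\end{enumerate}
Its \emph{flux} is the Dixmier--Douady class of $\A_1$. Isomorphisms of twisted forms are isomorphisms over $\Sigma_M$.
\end{defi}

The map $\Sigma_M\to I$ is continuous and open, so $\A$ is a continuous $C(I)$-algebra. Condition (a) for $w=e$ shows that the flux $H$ lies in $H^3_0(M)$. All irreducible representations of $\A_1$ are infinite-dimensional, whence $\A_1\simeq\CT(M,H)$ over $M$ \cite[\S\S10.8--10.9]{Di}.

\section{Lifting extensions from the classical limit}

Let $Z$ be a torus, possibly a point, and put $Y=Z\times I$ and $Y^\circ=Z\times[q_0,1)$. Fix $w\ne e$ and let $\J$ be either $J_w\otimes C(Z)$ or $J_w\otimes C(Z)\otimes\K$. The kernel of $\J\to\J_1$ is the contractible algebra
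$$
\J^\circ=C_0(Y^\circ,\K(\HH))\,,\qquad\dim\HH=\infty\,.
$$

\subsection{Statement of the result}
Call a unital $C(Y)$-algebra $\D$ \emph{admissible} if it has a finite composition series whose subquotients are $C(Y)$-algebras of the form $C(Z)\otimes J_v\otimes R$, with $v\in W$ and $R\neq0$ separable and nuclear. A \emph{Busby map} will be a unital $C(Y)$-linear homomorphism from $\D$ to a corona algebra. A Busby map $\tau:\D\to\Q(\J)$ induces one into $\Q(\J_1)$, denoted $\tau_1$. We call $\tau$ \emph{faithful} if the induced map $\D_y\to\Q(\K(\HH))$ is injective for every $y\in Y^\circ$.

\begin{thm}\label{lift}
Let $\D$ be admissible.
\begin{enumerate}[(a)]
\item Every Busby map $\D\to\Q(\J_1)$ is induced by a faithful Busby map $\D\to\Q(\J)$.
\item If $\tau,\tau':\D\to\Q(\J)$ are faithful Busby maps with $\tau_1=\tau'_1$, then $\tau=\Ad\,U\circ\tau'$ for a unitary $U\in\M(\J)$ with $U_1=1$.
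\end{enumerate}
\end{thm}

\subsection{K-theory of the dual algebra}
An admissible $\D$ is nuclear. It is also a continuous $C(Y)$-algebra, since openness of the map from its spectrum to $Y$ can be checked on each subquotient. We use three properties of such algebras, from \cite{Ba} and \cite{Bl}.
\begin{enumerate}[(B1)]
\item The identity of $\D$ is a pointwise limit of composites of $C(Y)$-linear unital completely positive maps $\D\to\mathrm M_n(C(Y))\to\D$. Consequently Busby maps have $C(Y)$-linear unital completely positive lifts.
\item The functor $KK_Y(\D,-)$ has six-term sequences for all extensions of separable $C(Y)$-algebras. The functors $KK_Y(-,B)$ have them for extensions of separable nuclear continuous $C(Y)$-algebras.
\item There is a unital $C(Y)$-linear embedding $\D\to C(Y)\otimes\mathcal O_2$.
\end{enumerate}
By (Q4) we have $KK^*_Y(C(Z)\otimes J_v\otimes R,\J^\circ)\simeq KK^*(R,\J^\circ)=0$. Hence (B2) gives
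\beq\label{vanish}
KK_Y^*(\D,\J^\circ)=0\,.
\eeq

By (B3) there is a unital $C(Y)$-linear representation $\rho$ of $\D$ on $\ell^2\otimes C(Y)$ which is faithful on each fibre. We take it with infinite multiplicity. For a separable $C(Y)$-algebra $B$, it induces a representation $\rho_B$ on the standard Hilbert module $\ell^2(B)$.

\begin{prop}\label{absorb}
\begin{enumerate}[(i)]
\item Let $\sigma$ be a unital $C(Y)$-linear representation of $\D$ on a countably generated Hilbert $B$-module. Then $\rho_B\oplus\sigma$ is unitarily equivalent to $\rho_B$ modulo compact operators.
\item Let $\tau:\D\to\Q(\J)$ be a faithful Busby map. There is a unitary of Hilbert $\J$-modules $W_\tau:\J\oplus\ell^2(\J^\circ)\to\J$, equal to the identity at $q=1$, which carries $\tau\oplus\rho_{\J^\circ}$ to $\tau$.
\end{enumerate}
\end{prop}

\proof See App.~\ref{appA}. \endproof

Consider the dual algebra
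$$
\dual(B)=\{x\in\LL(\ell^2(B)):[x,\rho_B(d)]\text{ is compact for all }d\in\D\}\,.
$$
The groups $KK_Y^*(\D,B)$ consist of cycles modulo operator homotopy and addition of degenerate cycles \cite[\S1]{Bl}, and the representations may be taken unital. By Prop.~\ref{absorb}(i), after adding a degenerate cycle the representation is $\rho_B$. This is the input for the usual proof of Paschke duality \cite[\S3]{Th}, which gives isomorphisms
$$
K_i\big(\dual(B)/\K(\ell^2(B))\big)\simeq KK_Y^{1-i}(\D,B)\,,
$$
natural for surjections in $B$. Now let $B\to B'$ be a surjection with kernel $\J^\circ$. It is an isomorphism on K-theory, and on $KK_Y^*(\D,-)$ by \eqref{vanish} and (B2). The five lemma then yields
\beq\label{dualiso}
K_0(\dual(B))\xrightarrow{\ \simeq\ }K_0(\dual(B'))\,.
\eeq

Since $\rho$ has infinite multiplicity, $1\oplus1\sim1$ in $\dual(B)$. Hence each element of $K_0(\dual(B))$ is the class of a projection $P\in\dual(B)$. Moreover $[P]=[P']$ if and only if $P\oplus1\sim P'\oplus1$. The latter means that the compressions $P\rho_BP\oplus\rho_B$ and $P'\rho_BP'\oplus\rho_B$ are unitarily equivalent modulo compact operators.

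Every Busby map $\tau:\D\to\Q(B)$ is unitarily equivalent to such a compression $P\rho_BP$: lift it by (B1), take the Stinespring dilation and apply Prop.~\ref{absorb}(i). We write $[\tau]=[P]\in K_0(\dual(B))$. This class is independent of the choices and natural for surjections.

\subsection{Proof of Thm.~\ref{lift}}
Put $E=\J\oplus\ell^2(\J)$ and $E'=\J\oplus\ell^2(\J^\circ)\subset E$. An operator $x\in\LL(E)$ for which $x_1$ is block diagonal restricts to an element of $\LL(E')$. If $x$ is compact and $x_1\in\J_1\oplus0$, the restriction is compact. We shall also use that unitaries lift along $\LL(\ell^2(\J))\to\LL(\ell^2(\J_1))$; indeed this map is onto and the unitary group of its target is connected \cite{CH}.

(a) Let $\sigma:\D\to\Q(\J_1)$ be given. By \eqref{dualiso}, $[\sigma]$ is the image of the class of a projection $P\in\dual(\J)$. Consider the Busby map $\widetilde\tau=P\rho_\J P\oplus\rho_\J$ on $P\ell^2(\J)\oplus\ell^2(\J)$. Its second summand makes it injective on each fibre over $Y^\circ$. At $q=1$ some unitary carries it to $\sigma\oplus\rho_{\J_1}$. By Kasparov's stabilization theorem its module and $E$ are both isomorphic to $\ell^2(\J)$, so this unitary lifts. We may therefore assume that $\widetilde\tau$ lives on $E$ and that $\widetilde\tau_1=\sigma\oplus\rho_{\J_1}$.

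For $d\in\D$, choose a lift $x\in\LL(E)$ of $\widetilde\tau(d)$. Correcting it by a compact operator, we can arrange that $x_1=m\oplus\rho_{\J_1}(d)$ with $m$ a lift of $\sigma(d)$. Lifts of this form are preserved by sums, products and adjoints. Two of them for the same $d$ differ by a compact operator whose fibre at $1$ lies in $\J_1\oplus0$. Restriction to $E'$ therefore defines a Busby map $\D\to\LL(E')/\K(E')$. It induces $\sigma$ at $q=1$ and agrees with $\widetilde\tau$ at the points of $Y^\circ$.

Finally, Prop.~\ref{absorb}(ii) for the admissible algebra $C(Y)$ gives a unitary $E'\to\J$ which is the identity at $q=1$. Conjugating by it proves (a).

(b) Let $\J'=\{(x,x')\in\J\oplus\J:x_1=x_1'\}$. As $\tau_1=\tau_1'$, the elements $\tau(d)$ and $\tau'(d)$ have lifts $x,x'\in\M(\J)$ with $x_1=x_1'$. These define a Busby map $(\tau,\tau'):\D\to\Q(\J')$, and in the same way we have $(\tau,\tau)$. The first projection $\J'\to\J$ has kernel $\J^\circ$ and sends both maps to $\tau$. By \eqref{dualiso} they have the same class.

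Hence some unitary on $\J'\oplus\ell^2(\J')$ carries $(\tau,\tau')\oplus\rho_{\J'}$ to $(\tau,\tau)\oplus\rho_{\J'}$. Its two components $u,u'\in\LL(E)$ agree at $q=1$. So $u''=u^*u'$ carries $\tau'\oplus\rho_\J$ to $\tau\oplus\rho_\J$, and $u''_1=1$. With $x,x'$ as above, the operator
$$
u''(x'\oplus\rho_\J(d))u''^*-x\oplus\rho_\J(d)
$$
is compact and vanishes at $q=1$. Thus the restriction of $u''$ to $E'$ carries $\tau'\oplus\rho_{\J^\circ}$ to $\tau\oplus\rho_{\J^\circ}$. The unitary $U=W_\tau\,u''\,W_{\tau'}^*$ has the required properties. \qed

\section{Bundles over quantum flag manifolds}\label{bundles}

Let $P\to X$ be a principal bundle with a metrizable structure group $\Omega$. We suppose given a continuous surjective homomorphism $\kappa:\Omega\to T_0$ with local sections, and a map $p:P\to N$ over $X$ with $p(x\omega)=p(x)\kappa(\omega)$.

These extra data are easily supplied. Let $P_0$ be a principal $\Omega_0$-bundle, and let $\mu:\Omega_0\to T'$ be a homomorphism onto a torus, possibly trivial, with local sections. Identify $P_0\times_\mu T'$ with some $N\times_{\lambda'}T'$. Then
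\beq\label{fibre}
\Omega=\{(\omega,s)\in\Omega_0\times T_0:\mu(\omega)=\lambda'(s)\}\,,\qquad P=\{(x,n)\in P_0\times N:[x,1]=[n,1]\}
\eeq
are as required, and $P\times_\Omega F=P_0\times_{\Omega_0}F$ for every $\Omega_0$-algebra $F$.

\begin{thm}\label{functor}
There is a functor $F\mapsto A(F)$, from $C^*$-algebras with a continuous action of $\Omega$ to continuous $C(I)$-algebras, with the following properties.
\begin{enumerate}[(i)]
\item $A(F)$ has a composition series with subquotients $J_w\otimes F$, $w\in W$.
\item $A(F)_1=\Gamma(P\times_\Omega F)$.
\item If $\Omega$ acts through $\kappa$, then $A(F)=(\N\otimes F)^{T_0}$.
\item If a locally compact group $V$ acts on $F$ and commutes with $\Omega$, then $A(F)\rtimes V=A(F\rtimes V)$ for the full crossed products.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section.

\subsection{The classical cells}
The map $p$ is a principal bundle with group $\ker\kappa$. So each $\gamma_w$ lifts to a map $s_w:\bar\DD^w\to P$. For $v<w$ put
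$$
K^0_{vw}=\{\omega\in\kappa^{-1}(T_{vw}):s_v(\bar\DD^v)\,\omega\cap s_w(\bar\DD^w)\neq\emptyset\}\,.
$$
This set is compact, by continuity of the division map $P\times_XP\to\Omega$. At $q=1$, (Q3) says that $\gamma_w(\partial\DD^w)=\bigsqcup_{v<w}\gamma_v(\DD^v)T_{vw}$. It follows that $\kappa(K^0_{vw})=T_{vw}$ and that $s_w(\partial\DD^w)\subset\bigsqcup_{v<w}s_v(\DD^v)K^0_{vw}$.

Let $K_{vw}$ be the union of the products $K^0_{v_0v_1}\cdots K^0_{v_{m-1}v_m}$ over all chains $v=v_0<\dots<v_m=w$. These are compact sets with
\beq\label{supports}
K_{uv}K_{vw}\subset K_{uw}\,,\qquad\kappa(K_{vw})=T_{vw}\,.
\eeq
We obtain compact subsets of $P$,
$$
P_w^\partial=\bigcup_{v<w}s_v(\bar\DD^v)K_{vw}=\bigsqcup_{v<w}s_v(\DD^v)K_{vw}\,,\qquad P_w=s_w(\DD^w)\sqcup P_w^\partial\,.
$$
They satisfy $P_vK_{vw}\subset P_w^\partial$, and $P_w$ is obtained from $P^\partial_w$ by attaching $\bar\DD^w$ along $s_w$.

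\subsection{Gluing quantum cells}
We shall quantize $C(P_w)$ by a unital nuclear $C(I)$-algebra $E_w$ containing $J_w$ as an ideal. For $v<w$ it will come with unital $C(I)$-linear homomorphisms $\partial_{vw}(\omega):E_w\to E_v$, depending point-norm continuously on $\omega\in K_{vw}$. Suppose these are given for all $w$ in a lower set $L\subset W$.

A \emph{coefficient system} $F_\bullet$ on $L$ consists of $C^*$-algebras $F_v$, $v\in L$, and point-norm continuous families of homomorphisms $\delta_{uv}(\omega):F_u\to F_v$, $\omega\in K_{uv}$, such that $\delta_{vw}(\omega)\delta_{uv}(\omega')=\delta_{uw}(\omega'\omega)$. Define
\beq\label{glue}
A_L(F_\bullet)=\Big\{(a_v)\in\bigoplus_{v\in L}E_v\otimes F_v:(\partial_{uv}(\omega)\otimes\id)\,a_v=(\id\otimes\delta_{uv}(\omega))\,a_u\Big\}\,,
\eeq
where the condition is imposed for all $u<v$ and $\omega\in K_{uv}$.

Two systems will be used. An $\Omega$-algebra $F$ gives $F_v=F$ with $\delta_{uv}(\omega)=\omega^{-1}$. An element $w$ gives, on $\{v<w\}$, the algebras $C(K_{vw})$ with $(\delta_{uv}(\omega')f)(\omega)=f(\omega'\omega)$. We write $\D_w$ for the algebra \eqref{glue} of this second system, with $\D_e=0$. The basic requirement on the cells is:
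\begin{enumerate}
\item[(E1)] the map $\partial_w:x\mapsto(\omega\mapsto\partial_{vw}(\omega)x)_{v<w}$ sends $E_w$ onto $\D_w$, with kernel $J_w$.
\end{enumerate}

\begin{lem}\label{exact}
Assume (E1) on $L$, and let $w$ be maximal in $L$. Then the sequence
$$
0\to J_w\otimes F_w\to A_L(F_\bullet)\to A_{L\setminus\{w\}}(F_\bullet)\to0
$$
is exact. Moreover $A_L(F_\bullet)\otimes_{\max}R=A_L(F_\bullet\otimes_{\max}R)$ for every $C^*$-algebra $R$.
\end{lem}

\proof
We use induction on $|L|$. For $a\in A_{L\setminus\{w\}}(F_\bullet)$ put
$$
\varphi(a)=\big(\omega\mapsto(\id\otimes\delta_{vw}(\omega))\,a_v\big)_{v<w}\,.
$$
The composition rule for $\delta$ shows that $\varphi(a)$ lies in $A_{\{v<w\}}(C(K_{\bullet w})\otimes F_w)$. By induction this algebra is $\D_w\otimes F_w$. By definition, $A_L(F_\bullet)$ is the pull-back of $\varphi$ and $\partial_w\otimes\id$. The latter map is onto with kernel $J_w\otimes F_w$, which gives exactness. The second claim follows by the five lemma.
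\endproof

The same proof applies to the fibres $(E_v)_1$. By the five lemma again, the construction \eqref{glue} commutes with passing to the fibre at $1$.

\subsection{Construction of the quantum cells}

\begin{prop}\label{cells}
There are $E_w$ and $\partial_{vw}(\omega)$ satisfying (E1) for all $w\in W$, and unital $C(I)$-linear homomorphisms $\epsilon_w:\N\to E_w$, such that:
\begin{enumerate}
\item[(E2)] $(E_w)_1=C(P_w)$, with $(J_w)_1=C_0(s_w(\DD^w))$; at $q=1$ the maps $\partial_{vw}(\omega)$ and $\epsilon_w$ are induced by $x\mapsto x\omega$ and by $p$;
\item[(E3)] $\epsilon_w(b)$ acts on $J_w$ as $\pi_w(b)$, and $\partial_{vw}(\omega)\epsilon_w(b)=\epsilon_v(\kappa(\omega)\cdot b)$.
\end{enumerate}
\end{prop}

\proof
Take $E_e=C(I)$ and $\epsilon_e=\pi_e$. Let $w\ne e$ and suppose the earlier cells constructed. By Lemma~\ref{exact}, $\D_w$ has a composition series with subquotients $J_v\otimes C(K_{vw})$. It is thus admissible, with $Z$ a point.

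The formula $f\mapsto((x,\omega)\mapsto f(x\omega))_{v<w}$, with $x\in P_v$, defines a homomorphism $C(P_w^\partial)\to(\D_w)_1$. It is an isomorphism on each of the subquotients $C_0(\DD^v)\otimes C(K_{vw})$, hence an isomorphism. The classical attaching map therefore gives a Busby map
$$
\D_w\to C(P^\partial_w)\xrightarrow{\ s_w^*\ }C(\partial\DD^w)\subset\Q(C_0(\DD^w))\,.
$$
By Thm.~\ref{lift}(a), it lifts to a faithful Busby map $\tau:\D_w\to\Q(J_w)$.

Next, by (E3) for the earlier cells, the formula $\iota(b)=(\omega\mapsto\epsilon_v(\kappa(\omega)\cdot b))_{v<w}$ defines a homomorphism $\iota:\N\to\D_w$. By \eqref{supports}, the irreducible representations of $\D_w$ pull back to exactly those listed in (Q3). So $\iota$ induces a $C(I)$-linear embedding
$$
\bar\iota:\pi_w(\N)/J_w\to\D_w\,,
$$
which is automatically injective on each fibre. Its domain is admissible, with subquotients $J_v\otimes C(T_{vw})$. On this domain we have two faithful Busby maps, namely $\tau\circ\bar\iota$ and the inclusion into $\Q(J_w)$. They agree at $q=1$ because $p\circ s_w=\gamma_w$. By Thm.~\ref{lift}(b) we may conjugate $\tau$, without changing $\tau_1$, so that they become equal. Now set
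$$
E_w=\{(x,d)\in\M(J_w)\oplus\D_w:x+J_w=\tau(d)\}\,,\qquad\partial_w(x,d)=d\,,
$$
and $\epsilon_w(b)=(\pi_w(b),\iota(b))$. Properties (E1) and (E3) hold by construction, and (E2) holds by the choice of $\tau_1$.
\endproof

\proof[Proof of Thm.~\ref{functor}]
Put $A(F)=A_W(F)$. Lemma~\ref{exact} gives (i), and hence continuity over $I$. For the other claims we have natural homomorphisms
\begin{align*}
\Gamma(P\times_\Omega F)&\to A(F)_1\,,&&a\mapsto(a|_{P_w})_w\,,\\
(\N\otimes F)^{T_0}&\to A(F)\,,&&a\mapsto((\epsilon_w\otimes\id)a)_w\,,
\end{align*}
and $A(F)\rtimes V\to A(F\rtimes V)$. Here a section is viewed as a map $a:P\to F$ with $a(x\omega)=\omega^{-1}a(x)$. The first two maps are well defined by (E2) and (E3). Taking fixed points of $T_0$ and forming full crossed products are exact functors. So in each case both sides have composition series indexed by $W$, and the map is an isomorphism on every subquotient.
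\endproof

\section{T-duality for quantum homogeneous spaces}

\subsection{Classification of twisted forms}

\begin{thm}\label{DD}
The flux is a bijection from the set of isomorphism classes of twisted forms of $\B_M$ onto $H^3_0(M)$. More precisely:
\begin{enumerate}[(i)]
\item For each $H\in H_0^3(M)$ there is a twisted form $\A(M,H)$ with flux $H$. It admits a unital embedding $\B_M\subset\M(\A(M,H))$, under which each irreducible representation of $\A(M,H)$ restricts to a multiple of the corresponding one of $\B_M$.
\item If $\A,\A'$ are twisted forms, every isomorphism $\A_1\to\A_1'$ over $M$ lifts to an isomorphism $\A\to\A'$ over $\Sigma_M$.
\end{enumerate}
\end{thm}

\proof
(i) Take $F=C(T)\otimes\K$ and $P_0$ as in Prop.~\ref{structure}(i), and form $P$ by \eqref{fibre}. Then $\Omega$ acts on $T$ by translation through $\lambda\kappa$. By Thm.~\ref{functor}, the algebra $A(F)$ has subquotients $J_w\otimes C(T)\otimes\K$ and classical fibre $\CT(M,H)$, while $A(C(T))=\B_M$. The equivariant inclusion $C(T)\subset\M(F)$ gives $\B_M\to\M(A(F))$. This map matches the irreducible representations $(w,\xi,t)$ of the two algebras as claimed, and so it is injective.

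It remains to compare the topologies of the two spectra. Let $F'$ be $F$ or $C(T)$. The spectrum of $E_w\otimes F'$ is $\widehat E_w\times T$, and $\widehat E_w$ consists of $\widehat J_w$ and the points $(v,\xi,\omega)$ with $v<w$, $\xi\in\widehat J_v$, $\omega\in K_{vw}$. By \eqref{glue}, the projection $A(F')\to E_w\otimes F'$ pulls these representations back by the rule
$$
(\xi,t)\mapsto(w,\xi,t)\,,\qquad((v,\xi,\omega),t)\mapsto(v,\xi,\lambda\kappa(\omega)t)\,.
$$
The rule does not depend on $F'$. By ($*$), a subset of a stratum has the same closure in both spectra. There are finitely many strata, so the topologies agree.

(ii) Let $\theta_1:\A_1\to\A'_1$ be given. Write $\A^{<}$ for the quotient of $\A$ given by the strata earlier than $w$, and $\A^{\le}$ for the quotient which also includes $w$; likewise for $\A'$. Suppose that $\theta:\A^<\to\A'^<$ is an isomorphism over the spectrum lifting $\theta_1$. We extend it to $\A^\le$.

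Identify the $w$-th subquotients of both algebras with $\J=J_w\otimes C(T)\otimes\K$. Then $\theta_1$ induces an automorphism of $\J_1$ over $\DD^w\times T$. Modulo inner ones, such automorphisms are classified by $H^2(\DD^w\times T,\Z)=H^2(T,\Z)$ \cite{PR}. So ours has the form $\Ad\,u\circ(\id\otimes\beta)$, where $\beta$ is an automorphism of $C(T)\otimes\K$ over $T$. As $\J$ is stable, $u$ lifts to a unitary of $\M(\J)$. After changing one of the two identifications we may thus assume that $\theta_1$ is the identity on $\J_1$. For $w=e$ there is nothing more to do.

Let $w\neq e$, and take $Z=T$. Let $\D$ be the quotient of $C(T)\otimes\A^<$ whose spectrum is the set $\Gamma_w$ of Lemma~\ref{closure}. Its subquotients are the $C(Y)$-algebras $C(T)\otimes J_v\otimes C(\lambda(T_{vw}))\otimes\K$. Hence its unitization $\D^+=\D+C(Y)$ is admissible.

The multiplication map $C(T)\otimes\A^\le\to\M(\J)$ sends $C(T)\otimes\J$ onto $\J$, and the spectrum of its image is $\overline{\Delta}_w$. By Lemma~\ref{closure}(ii), the Busby invariant of
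$$
0\to\J\to\A^\le\to\A^<\to0
$$
therefore induces a Busby map $\tau:\D^+\to\Q(\J)$.

We claim that $\tau$ is faithful. Let $y=(t,q)\in Y^\circ$, and let $\pi$ be the representation $(w,q,t)$ of $\A$. The image of $\D_y$ under $\tau$ is $\pi(\A)/\K(\HH)$. By Lemma~\ref{closure}(i) it has the same spectrum as $\D_y$, so $\tau$ is injective on $\D_y$. The algebra $\D_y$ has no unit, since $\K$ is one of its quotients. Hence $\tau$ is also injective on $\D_y^+$.

In the same way $\A'^\le$ and $\theta$ give a faithful Busby map $\tau'$ on $\D^+$, and $\tau_1'=\tau_1$. Thm.~\ref{lift}(b) provides a unitary $U$ with $\tau'=\Ad\,U\circ\tau$ and $U_1=1$. View $\A^\le$ and $\A'^\le$ as pull-backs along their Busby invariants. Then $(x,a)\mapsto(UxU^*,\theta(a))$ is the required extension of $\theta$.
\endproof

We write $\CT(M_q,H)$ for the fibre of $\A(M,H)$ at $q$. A twisted form restricts to a twisted form over a smaller interval $[q_0',1]$. So this algebra does not depend on $q_0$, and it is defined for all $0<q\le1$. By uniqueness, $\CT(M_q,0)\simeq C(M_q)\otimes\K$.

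\subsection{The duality theorem}

\begin{thm}\label{TD}
Let $(M,H)$ and $(M^\#,H^\#)$ be T-dual over $X$. There are a $C(I)$-linear action of $V\simeq\R^n$ on $\A(M,H)$ and a $C(I)$-linear isomorphism
$$
\A(M,H)\rtimes V\simeq\A(M^\#,H^\#)\,.
$$
For suitable embeddings as in Thm.~\ref{DD}(i), the action extends the action of $T$ on $\B_M$, the dual action extends that of $T^\#$ on $\B_{M^\#}$, and the isomorphism identifies the two copies of the base $\B_X$. In particular, for all $0<q\le1$,
$$
\CT(M_q,H)\rtimes\R^n\simeq\CT(M_q^\#,H^\#)\,.
$$
\end{thm}

\proof
Take $F$, $F^\#$ and $P_0$ as in Prop.~\ref{structure}(ii), and form $P$ by \eqref{fibre} with $T'=T\times T^\#$. The proof of Thm.~\ref{DD}(i) shows that $A(F)$ is a twisted form of $\B_M$ with flux $H$, and that $A(F^\#)$ is a twisted form of $\B_{M^\#}$ with flux $H^\#$. By Thm.~\ref{DD}(ii) they are $\A(M,H)$ and $\A(M^\#,H^\#)$. By Thm.~\ref{functor}(iv) we have $A(F)\rtimes V=A(F^\#)$.

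The algebras $\B_M$, $\B_{M^\#}$ and $\B_X$ are the values of $A$ on $C(T)\subset\M(F)$, on $C(T^\#)\subset\M(F^\#)$ and on $\C$. The compatibilities thus follow from functoriality. Finally, crossed products commute with passing to a fibre.
\endproof

\section{The twisted K-theory of quantum homogeneous spaces}

We now describe the individual algebras $\CT(M_q,H)$, and then turn to examples.

\begin{prop}
Each evaluation $\A(M,H)\to\CT(M_q,H)$ is a KK-equivalence. In particular
\beq\label{twK}
K_*(\CT(M_q,H))\simeq K^*(M,H)\,.
\eeq
\end{prop}

\proof
The kernel has a composition series with subquotients $\ker(J_w\to(J_w)_q)\otimes C(T)\otimes\K$. These are KK-contractible by (Q4), and all the algebras involved are nuclear.
\endproof

\begin{prop}\label{indep}
For $0<q<1$, the isomorphism class of $\CT(M_q,H)$ does not depend on $q$.
\end{prop}

\proof
Given $q,q'\in(q_0,1)$, choose a homeomorphism $h$ of $I$ which is the identity near $1$ and sends $q$ to $q'$. By Lemma~\ref{closure}(i) it induces a homeomorphism of $\Sigma_M$ fixing $M$. It also lifts to an automorphism of each $J_w$. Relabelling the spectrum of $\A(M,H)$ by $h$ thus gives another twisted form with flux $H$, and Thm.~\ref{DD}(ii) applies.
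\endproof

For $M=G$ and $H=0$ this is the stable version of a theorem of Giselsson \cite{Gi}. In contrast with $q$, the flux can be read off from a single fibre.

\begin{prop}\label{visible}
If $\CT(M_q,H)$ and $\CT(M_q,H')$ are isomorphic over their spectrum for some $q$, then $H=H'$.
\end{prop}

\proof See App.~\ref{appB}. \endproof

\begin{exa}
Let $G=\SU(2)$, $X=\CP^1$ and $\lambda(s)=s^r$. Then $M_q$ is the quantum lens space $\rL_q^{(1,r)}$ of \cite{ABL}, and a flux is an integer $k$. Classically, T-duality exchanges $r$ and $k$ \cite{BEM}. Hence for $r,k\ge1$,
$$
\CT(\rL_q^{(1,r)},k)\rtimes\R\simeq\CT(\rL_q^{(1,k)},r)\,.
$$
By \eqref{twK}, the algebra $\CT(\rL_q^{(1,r)},k)$ has $K_0=\Z_r$ and $K_1=\Z_k$. The Connes--Thom isomorphism carries the torsion $\Z_r$, which comes from the line bundles of \cite{ABL}, to the torsion created by the flux on the dual space.
\end{exa}

\begin{exa}
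Let $X=\CP^n$. The lens space $\rL^{(n,r)}$ with zero flux is dual to $\CP^n\times\mathrm S^1$ with flux $r$ \cite{BEM}. Hence
$$
(C(\rL^{(n,r)}_q)\otimes\K)\rtimes\R\simeq\CT(\CP^n_q\times\mathrm S^1,r)\,.
$$
The groups computed by the Gysin sequence of \cite{ABL} are thus, up to a shift of degree, the twisted K-groups of a trivial quantum circle bundle.
\end{exa}

\begin{exa}
For simple $G$ one has $H^3(G,\Z)=\Z$, so there is one algebra $\CT(G_q,k)$ for each integer $k$. For $G=\SU(n+1)$ and $k\ge1$, \eqref{twK} and \cite{Br,Do} give
$$
K_0\oplus K_1\simeq(\Z_c)^{2^{n-1}}\,,\qquad c=k/\gcd\big(k,\mathrm{lcm}(1,\dots,n)\big)\,.
$$
\end{exa}

\begin{exa}
Let $G'$ be a compact connected simple Lie group, not of type $B_n$ or $C_n$ with $n\ge3$, and let $G'^\vee$ be its Langlands dual. Both are quotients of the same simply connected group by central subgroups, so both are torus bundles over its full flag manifold. They are T-dual for canonical fluxes $h$ and $h^\vee$ (\cite{DvE,BN}; see \cite[\S2.2]{MR18} for this formulation). With $n$ the rank, Thm.~\ref{TD} gives
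$$
\CT(G'_q,h)\rtimes\R^n\simeq\CT(G'^\vee_q,h^\vee)\,.
$$
\end{exa}

\section{Final remarks and future perspectives}

We have shown that the Dixmier--Douady classification, twisted K-theory and topological T-duality all persist over quantum flag manifolds. Quantum groups entered the construction and the uniqueness proof only through (Q1)--(Q4). Moreover Thm.~\ref{functor} puts no condition on the fibre. It applies equally to bundles of noncommutative tori or of Cuntz algebras.

Two questions are left open. First, our algebras are characterized by their spectrum, strata and classical limit, but we have not described them by generators and relations. Second, the gerbe of level $k$ on $G$ is multiplicative, and we have not constructed the corresponding coproduct on $\CT(G_q,k)$. Such a structure would be a natural starting point for the other application proposed in \cite{ABL}, Chern--Simons theory on quantum spaces.

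\appendix

\section{Absorbing representations}\label{appA}

Here we prove Prop.~\ref{absorb}. Part (i) is a known form of the Kasparov--Voiculescu theorem (\emph{cf}.~\cite{Ba,Bl}); we include it since the same argument is needed for (ii).

We use the criterion of Dadarlat and Eilers \cite[Thm.~2.13]{DE} (see also \cite[Thm.~3.4]{GR}). Let $\pi,\sigma$ be unital representations of a separable algebra $\CC$ on countably generated Hilbert $B$-modules $E,F$. Suppose that for each $v\in\K(F)$ there is a bounded sequence $v_i\in\K(F,E)$ with
\beq\label{crit}
v_i^*\pi(a)v_i\to v^*\sigma(a)v\quad(a\in\CC)\,,\qquad v_i^*\xi\to0\quad(\xi\in E)\,.
\eeq
Then some adjointable isometry $S:F^\infty\to E$ intertwines $\sigma^\infty$ and $\pi$ modulo compact operators. Identifying $F\oplus F^\infty$ with $F^\infty$, we obtain a unitary
\beq\label{shift}
E\oplus F\to E\,,\qquad(\xi,\eta)\mapsto(1-SS^*)\xi+S(\eta,S^*\xi)\,,
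\eeq
which intertwines $\pi\oplus\sigma$ and $\pi$ modulo compact operators. To verify \eqref{crit} we use Glimm's lemma with parameters, in the spirit of \cite{PPV}.

\begin{lem}\label{glimm}
Let $Y'$ be a compact polyhedron. Let $\pi_y$, $y\in Y'$, be a strongly continuous family of unital representations of $\CC$ on $\HH$. Let $\varphi_y:\CC\to\mathrm M_n(\C)$ be a pointwise continuous family of completely positive maps, with $\varphi_y(a)=0$ whenever $\pi_y(a)$ is compact. Given a finite set $\mathcal F\subset\CC$, a number $\varepsilon>0$ and a finite-dimensional $\HH_0\subset\HH$, there is a continuous family of operators $V_y:\C^n\to\HH_0^\perp$ with
$$
\|V_y^*\pi_y(a)V_y-\varphi_y(a)\|<\varepsilon\qquad(a\in\mathcal F,\ y\in Y')\,.
$$
\end{lem}

\proof
We may assume $1\in\mathcal F=\mathcal F^*$, so that all solutions obey a common norm bound. At a single point the claim is Glimm's lemma \cite[Prop.~1.7.1]{BO}, and the solution remains valid nearby. We use induction on $m=\dim Y'$.

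Triangulate $Y'$ so finely that each closed $m$-simplex $\Delta$ has a constant solution $V_\Delta$ for $\varepsilon/2$. The columns of the operators $\pi_y(a)V_\Delta$, for $y\in Y'$, $a\in\mathcal F$ and all $\Delta$, form a compact set. Given $\delta>0$, they therefore lie within $\delta$ of a finite-dimensional space $\HH_1\supset\HH_0$.

By induction there is a solution $V'$ on the $(m-1)$-skeleton for $\varepsilon/2$ and $\HH_1$. Extend it continuously, with range in $\HH_1^\perp$; it remains a solution on a neighbourhood of the skeleton. Choose $f:Y'\to[0,1]$ supported in that neighbourhood and equal to $1$ on the skeleton. Put $V=V'$ on the skeleton and $V=f^{1/2}V'+(1-f)^{1/2}V_\Delta$ on $\Delta$. The cross terms in $V^*\pi_y(a)V$ are $O(\delta)$, so $V$ is a solution for small $\delta$.
\endproof

\subsection{Proof of Prop.~\ref{absorb}(i)}
Let $\sigma$ act on $F$ and let $v\in\K(F)$. By (B1), $v^*\sigma(\cdot)v$ is approximated by maps $v^*\sigma(\psi\varphi(\cdot))v$, where $\varphi:\D\to\mathrm M_n(C(Y))$ and $\psi:\mathrm M_n(C(Y))\to\D$ are $C(Y)$-linear and completely positive. Write $\psi(e_{ij})=\sum_kd_{ki}^*d_{kj}$ and put $R_k=(\sigma(d_{kj})v)_j\in\K(F,F^n)$. Then
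$$
v^*\sigma(\psi\varphi(a))v=\sum\nolimits_kR_k^*\,(\varphi(a)\otimes_{C(Y)}1_F)\,R_k\,.
$$
Lemma~\ref{glimm} approximates $\varphi$ by compressions of $\rho$. So the displayed map is approximated by compressions, by compact operators, of a finite multiple of $\rho\otimes_{C(Y)}1_F$. By the stabilization theorem this is a direct summand of $\rho_B^\infty\simeq\rho_B$. Placing the $i$-th approximation in the $i$-th copy of $\rho_B$ inside $\rho_B^\infty$ gives \eqref{crit}.

\subsection{Proof of Prop.~\ref{absorb}(ii)}
Let $\CC=\{(x,d)\in\M(\J)\oplus\D:x+\J=\tau(d)\}$. It acts on the Hilbert $\J$-modules $E=\J$ and $F=\ell^2(\J^\circ)$ by $\pi(x,d)=x$ and $\sigma(x,d)=\rho_{\J^\circ}(d)$.

We have $\K(F)=C_0(Y^\circ,\K(\ell^2\otimes\HH))$. By density it suffices to check \eqref{crit} for $v=gv'$, where $g\in C_c(Y^\circ)$ and $v'=v'r$ for a constant projection $r$ of finite rank $n$. Choose $Y'=Z\times[q_0,q_1]$, with $q_1<1$, containing the support of $g$. For $y\in Y'$ put
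$$
\pi_y(x,d)=x(y)\,,\qquad\varphi_y(x,d)=v'(y)^*(\rho_y(d)\otimes1)v'(y)\in\mathrm M_n(\C)\,.
$$
If $x(y)$ is compact, then $d$ vanishes in $\D_y$ because $\tau$ is faithful, and so $\varphi_y(x,d)=0$. Thus Lemma~\ref{glimm} applies. Let $\mathcal F$ and $\HH_0$ increase to dense subsets and let $\varepsilon$ tend to $0$, obtaining solutions $V^{(i)}$. The operators $v_i=gV^{(i)}r$ lie in $\K(F,E)$ and satisfy the first part of \eqref{crit}. They satisfy the second part because, for $\xi\in\J$, the operators $\xi(y)$ with $y\in Y'$ form a compact subset of $\K(\HH)$.

The module $F$ has zero fibre at $q=1$. Hence $S_1=0$, and the unitary \eqref{shift} is the identity at $q=1$.

\section{Computing boundary maps}\label{appB}

Here we prove Prop.~\ref{visible}. Let $M'\subset M$ be the part lying over the $2$-skeleton of $X$. It is obtained from the fibre $T$ by attaching copies of $\bar\DD\times T$ along maps $m_i:\mathrm S^1\times T\to T$, one for each element of $W$ of length one. The remaining cells of $M$ have dimension at least $4$, so $H^3(M,\Z)\to H^3(M',\Z)$ is injective.

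Trivialize the gerbe of class $H$ over $T$ and over each $\bar\DD\times T$. It is then described by clutching line bundles $L_i$ on $\mathrm S^1\times T$. The classes $\int_{\mathrm S^1}c_1(L_i)$ form a lift of $H|_{M'}$ to
$$
H^3(M',T;\Z)=\bigoplus\nolimits_iH^1(T,\Z)\,.
$$
As in the proof of Thm.~\ref{DD}(ii), these trivializations extend to identifications of the corresponding strata of $\A(M,H)$.

The strata of length at most one give an extension whose boundary map has components $\partial_i:K^0(T)\to K^1(T)$. By (Q4) these are the same for all $q\in I$. At $q=1$ they are given, up to a universal sign, by
$$
\partial_i(x)=\int_{\mathrm S^1}L_i\cdot m_i^*x\,.
$$
Define $L_i'$ and $\partial_i'$ in the same way for $H'$.

An isomorphism over the spectrum acts on the K-theory of each stratum as multiplication by a line bundle on $T$. So there are line bundles $L$ and $L^{(i)}$ with $L^{(i)}\cdot\partial_i(1)=\partial_i'(L)$. Taking the component of the Chern character in $H^1(T)$, we find
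$$
\int_{\mathrm S^1}c_1(L_i)=\int_{\mathrm S^1}c_1(L'_i)+\int_{\mathrm S^1}m_i^*c_1(L)\,.
$$
Thus the two lifts differ by the coboundary of $c_1(L)\in H^2(T,\Z)$. Hence $H$ and $H'$ agree on $M'$, and therefore on $M$.

\begin{thebibliography}{99}

\bibitem{ABL} F.~Arici, S.~Brain, G.~Landi, \emph{The Gysin Sequence for Quantum Lens Spaces}, J. Noncommut. Geom. 9 (2015), 1077--1111.

\bibitem{AKL} F.~Arici, J.~Kaad, G.~Landi, \emph{Pimsner Algebras and Gysin Sequences from Principal Circle Actions}, J. Noncommut. Geom. 10 (2016), 29--64.

\bibitem{ABJS} P.~Aschieri, I.~Bakovi\'c, B.~Jur\v co, P.~Schupp, \emph{Noncommutative Gerbes and Deformation Quantization}, [arXiv:hep-th/0206101].

\bibitem{Ba} A.~Bauval, \emph{$\mathcal RKK(X)$-Nucl\'earit\'e (d'apr\`es G.~Skandalis)}, K-Theory 13 (1998), 23--40.

\bibitem{Bl} E.~Blanchard, \emph{Subtriviality of Continuous Fields of Nuclear $C^*$-Algebras}, J. reine angew. Math. 489 (1997), 133--149.

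\bibitem{BEM} P.~Bouwknegt, J.~Evslin, V.~Mathai, \emph{T-Duality: Topology Change from $H$-Flux}, Commun. Math. Phys. 249 (2004), 383--415.

\bibitem{Br} V.~Braun, \emph{Twisted K-Theory of Lie Groups}, JHEP 03 (2004), 029.

\bibitem{BGNT} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan, \emph{Deformation Quantization of Gerbes}, Adv. Math. 214 (2007), 230--266.

\bibitem{BDF} L.G.~Brown, R.G.~Douglas, P.A.~Fillmore, \emph{Extensions of $C^*$-Algebras and K-Homology}, Ann. of Math. 105 (1977), 265--324.

\bibitem{BO} N.P.~Brown, N.~Ozawa, \emph{$C^*$-Algebras and Finite-Dimensional Approximations}, Amer. Math. Soc., 2008.

\bibitem{BN} U.~Bunke, T.~Nikolaus, \emph{T-Duality via Gerby Geometry and Reductions}, [arXiv:1305.6050].

\bibitem{BRS} U.~Bunke, P.~Rumpf, T.~Schick, \emph{The Topology of T-Duality for $T^n$-Bundles}, Rev. Math. Phys. 18 (2006), 1103--1154.

\bibitem{CH} J.~Cuntz, N.~Higson, \emph{Kuiper's Theorem for Hilbert Modules}, Contemp. Math. 62 (1987), 429--435.

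\bibitem{Da} M.~Dadarlat, \emph{Fiberwise KK-Equivalence of Continuous Fields of $C^*$-Algebras}, J. K-Theory 3 (2009), 205--219.

\bibitem{DE} M.~Dadarlat, S.~Eilers, \emph{On the Classification of Nuclear $C^*$-Algebras}, Proc. London Math. Soc. 85 (2002), 168--210.

\bibitem{DvE} C.~Daenzer, E.~van Erp, \emph{T-Duality for Langlands Dual Groups}, [arXiv:1211.0763].

\bibitem{Di} J.~Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.

\bibitem{Do} C.L.~Douglas, \emph{On the Twisted K-Homology of Simple Lie Groups}, Topology 45 (2006), 955--988.

\bibitem{ES} S.~Echterhoff, A.~Schneider, \emph{Non-Commutative T-Duality}, [arXiv:1406.6563].

\bibitem{GR} J.~Gabe, E.~Ruiz, \emph{Absorbing Representations with Respect to Closed Operator Convex Cones}, [arXiv:1503.07799].

\bibitem{Gi} O.~Giselsson, \emph{$q$-Independence of the Jimbo--Drinfeld Quantization}, Commun. Math. Phys. 376 (2020), 1737--1765.

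\bibitem{Ka} G.G.~Kasparov, \emph{Equivariant KK-Theory and the Novikov Conjecture}, Invent. Math. 91 (1988), 147--201.

\bibitem{MR05} V.~Mathai, J.~Rosenberg, \emph{T-Duality for Torus Bundles with $H$-Fluxes via Noncommutative Topology}, Commun. Math. Phys. 253 (2005), 705--721.

\bibitem{MR18} \bysame, \emph{Group Dualities, T-Dualities, and Twisted K-Theory}, [arXiv:1603.00969].

\bibitem{Mi} J.~Mickelsson, \emph{Gerbes on Quantum Groups}, [arXiv:math/0308235].

\bibitem{NT} S.~Neshveyev, L.~Tuset, \emph{Quantized Algebras of Functions on Homogeneous Spaces with Poisson Stabilizers}, Commun. Math. Phys. 312 (2012), 223--250.

\bibitem{PR} J.~Phillips, I.~Raeburn, \emph{Automorphisms of $C^*$-Algebras and Second \v Cech Cohomology}, Indiana Univ. Math. J. 29 (1980), 799--822.

\bibitem{PPV} M.~Pimsner, S.~Popa, D.~Voiculescu, \emph{Homogeneous $C^*$-Extensions of $C(X)\otimes K(H)$. I}, J. Operator Theory 1 (1979), 55--108.

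\bibitem{RR} I.~Raeburn, J.~Rosenberg, \emph{Crossed Products of Continuous-Trace $C^*$-Algebras by Smooth Actions}, Trans. Amer. Math. Soc. 305 (1988), 1--45.

\bibitem{Sc} A.~Schneider, \emph{Die lokale Struktur von T-Dualit\"atstripeln}, [arXiv:0712.0260].

\bibitem{Se} P.~\v Severa, \emph{Quantization of Poisson Families and of Twisted Poisson Structures}, [arXiv:math/0205294].

\bibitem{So} Ya.S.~Soibelman, \emph{The Algebra of Functions on a Compact Quantum Group, and its Representations}, Leningrad Math. J. 2 (1991), 161--178.

\bibitem{Th} K.~Thomsen, \emph{On Absorbing Extensions}, Proc. Amer. Math. Soc. 129 (2001), 1409--1417.

\end{thebibliography}
\end{document}
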